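\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\fp}{\mathop{\rm f.p.}\!}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}

\title{Marked bridges and the first-passage problem\\ for the Brownian oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Wang and Uhlenbeck asked in 1945 for the laws of the first-passage and recurrence times of a damped harmonic oscillator driven by white noise. When a restoring force is present, an exact answer has been available for one damping ratio and one position of the barrier. We give the answer for a single barrier in any position and for any damping. We express positive bridges of the oscillator through bridges with one marked contact. This reduces the joint law of the passage time and velocity to quadratures and scalar Volterra equations with elementary coefficients. The persistence exponent is determined by one convolution equation, which for a particular damping ratio transforms into the first discrete Painlev\'e equation.

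\section{Introduction}

Let $W$ be a standard Brownian motion, and let $\sigma>0$, $\omega>0$ and $F\in\mathbb R$. The {\it Brownian oscillator} is the Markov process $Z=(X,V)$ given by
\begin{equation}\label{sde}
dX=V\,dt,\qquad dV=-(2\sigma V+\omega^2X+F)\,dt+dW.
\end{equation}
Its {\it first-passage time} is $\tau=\inf\{t>0:X_t=0\}$. The rest position is $-F/\omega^2$, so changing $F$ amounts to moving the barrier.

We write $p_t(z,z')$ for the Gaussian transition density of $Z$, and shorten $p_t((0,v),(0,-w))$ to $p_t(v,w)$. For $v>0$, let $D_T(v,w)$ be the density of $(\tau,-V_\tau)$ at $(T,w)$ when $Z_0=(0,v)$. A superscript $0$ refers to integrated Brownian motion, that is, to the limiting case $\sigma=\omega=F=0$. This case was solved in \cite{McKean}.

\begin{thm}[McKean]\label{mck}
For integrated Brownian motion started at $(0,v)$ with $v>0$, the time $\tau$ is almost surely finite, and
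\[
D^0_T(v,w)=w\,p^0_T(v,w)\,{\rm erf}\sqrt{\frac{6vw}{T}},\qquad
p^0_T(v,w)=\frac{\sqrt3}{\pi T^2}\,e^{-2(v^2-vw+w^2)/T}.
\]
The density of $-V_\tau$ is $\frac{3}{2\pi}\,v^{1/2}w^{3/2}/(v^3+w^3)$.
\end{thm}

The problem for the oscillator itself is older. Rice \cite{Rice} asked for the distribution of the intervals between zeros of Gaussian noise, and Wang and Uhlenbeck \cite{WU} ended their paper with first-passage and recurrence times among the unsolved problems. A weaker form of the question asks only for the {\it persistence exponent} of the stationary oscillator,
\[
\theta=-\lim_{T\to\infty}\frac1T\log\Pi(T),\qquad
\Pi(T)=\Pb(X_t>0\text{ for }0\le t\le T).
\]
In the theory of random vibration this is the limiting decay rate of the first-crossing density \cite{Crandall}.

Wong \cite{Wong} solved the case $3\sigma^2=4\omega^2$, $F=0$, in which the oscillator is a rescaled time change of integrated Brownian motion; see also \cite{Lachal,Sinai}. Marshall and Watson \cite{MW} and Hagan, Doering and Levermore \cite{HDL} treated a particle without restoring force, $\omega=0$. As far as we know, no other case has been solved, even for $\theta$ alone. For general Gaussian processes there are theorems on the existence of the exponent \cite{FFM}, numerical methods built on the formulas of Rice and Durbin \cite{Durbin,LPR}, and several approximations \cite{BMS}.

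Our aim is to treat all values of $\sigma$, $\omega$ and $F$. Put $\delta=\sqrt{\sigma^2-\omega^2}$, which is nonnegative or purely imaginary, and
\[
S(t)=\frac{\sinh\sigma t}{\sigma},\qquad R(t)=\frac{\sinh\delta t}{\delta},
\]
with $R(t)=t$ if $\delta=0$. Then $|R(t)|<S(t)$ for $t>0$. Define
\begin{align}
f_T(t)&=\frac{S(T)S(t)R(T-t)-R(T)R(t)S(T-t)}{S(T)^2-R(T)^2},\label{f}\\
\lambda_T(v)&=F\,\frac{S(T)-R(T)}{S(T)+R(T)}-vf_T''(0),\label{lambda}\\
b_T(v,w)&=e^{-\sigma T+\sigma(w^2-v^2)-F(v+w)}\,p_T(v,w).\label{b}
\end{align}
The symbol $\fp\int$ denotes Hadamard's finite part. It is the linear extension of the Lebesgue integral that gives the value $-2T^{-1/2}$ to $\int_0^Tt^{-3/2}dt$ and to $\int_0^T(T-t)^{-3/2}dt$.

\begin{thm}\label{main}
There is exactly one family $(n_v)_{v\ge0}$ of locally Lipschitz functions on $(0,\infty)$ such that
\begin{equation}\label{volterra}
\fp\int_0^Tf_T(t)\,n_v(t)\,n_0(T-t)\,dt=\sqrt{2\pi}\,\lambda_T(v)\,n_v(T)\qquad(T>0)
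\end{equation}
and, as $t\to0$,
\begin{equation}\label{initial}
n_0(t)=t^{-5/2}\Bigl(1-\frac{F^2t}{2}+o(t)\Bigr),\qquad
n_v(t)\sim t^{-5/2}e^{-2v^2/t}\quad(v>0).
\end{equation}
For $T,v,w>0$ we have
\begin{equation}\label{formula}
D_T(v,w)=\frac{6w}{\pi^2}\,p_T(v,w)\int_0^w\frac{\sqrt{vr}}{b_T(v,r)}
\int_0^Tf_T(t)\,n_v(t)\,n_r(T-t)\,dt\,dr.
\end{equation}
\end{thm}

For $v=0$, equation \eqref{volterra} is a closed quadratic equation for one function of one variable. For each $v>0$ it is then linear, and different values of $v$ are not coupled. The exponent depends only on the case $v=0$, which has a simpler form. Put $j(t)=(\pi t)^{-1/2}$.

\begin{thm}\label{exponent}
There is exactly one pair of functions $A,B$ such that $A-j$ and $B-j$ are locally absolutely continuous on $[0,\infty)$, take the values $F/\sqrt2$ and $-F/\sqrt2$ at $0$, and
\begin{equation}\label{sonine}
\int_0^TA(t)B(T-t)\,dt=1\quad(T>0),\qquad S\,A'=R\,B'.
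\end{equation}
The function $B$ is positive and decreasing. Both $B(T)$ and $\Pi(T)$ are asymptotic to positive multiples of $e^{-\theta T}$. The function
\[
{\sf a}(s)=s\int_0^\infty e^{-st}A(t)\,dt
\]
continues analytically to ${\rm Re}\,s>-\theta-\sigma+{\rm Re}\,\delta$, and $-\theta$ is its largest real zero.
\end{thm}

These functions should not be expected to be elementary: for $\sigma=3\delta$ we shall see that ${\sf a}$ solves the first discrete Painlev\'e equation. We do not treat the exit problem with two barriers.

The method has an analogue in partition theory. In her enumeration of the $k$-marked Durfee symbols of Andrews \cite{Andrews}, Ji \cite{Ji} combines two moves. The first pushes a pair of rows into the cone of strict shifted pairs and records the size of the push, which is the number of balanced parts. The second cuts a symbol at the last contact between its two shifted rows. The symbol itself dictates the cut, so marks can be erased and restored. Summation over the push then relates marked symbols to unmarked ones.

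We apply two similar moves to bridges of the oscillator, with the nonnegative paths as the cone. In \eqref{formula}, the variable $r$ records the push and $t$ the mark. The new feature is that the two pieces of a marked bridge are limits of objects of the same kind as the whole, so the relation closes up into an equation. On the probabilistic side, splitting a path at its minimum goes back to Sparre Andersen \cite{SA}. The closest relative of our Theorem \ref{marking} is Zambotti's integration by parts formula for Brownian paths above a wall \cite{Zambotti}.

The paper has three further sections. Section 2 relates positive bridges to marked bridges. Section 3 deduces Theorem \ref{main}, together with the first-passage law from any initial state and the law of Rice's intervals. Section 4 proves Theorem \ref{exponent} and works out special cases.

\section{Positive bridges and marked bridges}

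In this section we first study positive bridges whose end velocities are small. We then mark bridges and cut them at the mark.

We use the Kac--Rice formula in the following form \cite[Proposition 1.20 and Theorem 6.4]{AW}. Let $x$ be a Gaussian process with $C^1$ paths on an open interval, whose values at any two distinct times have a nondegenerate joint law. Then its zeros are almost surely simple. For $d=1,2$ and Borel $G\ge0$, the expected sum of $G(t_1,\dots,t_d,x)$ over the zeros $t_1<\dots<t_d$ equals
\[
\int\E\Bigl[G\prod_i|x'(t_i)|\;\Big|\;x(t_1)=\dots=x(t_d)=0\Bigr]\,
p_{x(t_1),\dots,x(t_d)}(0)\,dt_1\cdots dt_d .
\]
The formula is usually stated for bounded continuous $G$. It extends to Borel $G$ because both sides are measures.

For a state $z=(x,v)$ put $\bar z=(x,-v)$, $y=\omega^2x+F$, and
\[
\Psi(z)=\sigma v^2+yv+\frac{\sigma y^2}{\omega^2},\qquad
U(z)=(\sigma^2+\delta^2)v^2+\frac{y^2}{2}.
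\]
By the formulas of Girsanov and It\^o, the law of the oscillator up to time $t$ has density
\begin{equation}\label{girsanov}
\exp\Bigl(\sigma t+\Psi(Z_0)-\Psi(Z_t)-\int_0^tU(Z_s)\,ds\Bigr)
\end{equation}
with respect to the law of integrated Brownian motion. This holds for negative $\sigma$ as well.

\begin{defi}
For real $v,w$, let $\B_T^{v,w}$ be the law of the integrated Brownian bridge from $(0,v)$ to $(0,-w)$ in time $T$, multiplied by $p^0_T(v,w)\exp(-\int_0^TU)$. A bridge $x$ is called positive if $x>0$ on $(0,T)$. For $v,w>0$, let $\K_T^{v,w}$ be the restriction of $\B_T^{v,w}$ to positive bridges, and let $k_T(v,w)$ be its mass.
\end{defi}

By \eqref{girsanov}, the measure $\B_T^{v,w}$ has mass $b_T(v,w)$, and after normalization it is the law of the oscillator bridge. Time reversal exchanges $v$ and $w$, so $k_T$ is symmetric. Since zeros are almost surely simple, $k_T(v,w)$ is continuous for $T,v,w>0$.

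More generally, let $q_t(z,z')$ be $p_t(z,z')$ times the probability that the bridge from $z$ to $z'$ is positive. This is the kernel of the killed semigroup $Q_t\varphi(z)=\E_z[\varphi(Z_t);\tau>t]$. The Kac--Rice formula shows that $(\tau,-V_\tau)$ has density $w\,q_T(z,(0,-w))$ under $\Pb_z$, as in \cite{Durbin}. In particular,
\begin{equation}\label{Dk}
D_T(v,w)=w\,p_T(v,w)\,\frac{k_T(v,w)}{b_T(v,w)} .
\end{equation}
With $c_0=6\sqrt2\,\pi^{-3/2}$, Theorem \ref{mck} becomes
\begin{equation}\label{k0}
k^0_t(v,w)=c_0\sqrt{vw}\;t^{-5/2}e^{-2(v^2+w^2)/t}\int_0^1e^{(2-6r^2)vw/t}\,dr .
\end{equation}

The mean $\phi^{v,w}$ of the oscillator bridge minimizes ${\cal I}(x)=\int_0^T(\frac12x''^2+U)$ under the boundary conditions, and $b_T(v,w)=c(T)e^{-{\cal I}(\phi^{v,w})}$. The Euler--Lagrange equation is
\[
x''''-2(\sigma^2+\delta^2)x''+\omega^4x=-\omega^2F,
\]
with characteristic roots $\pm\sigma\pm\delta$. The function $f_T$ solves the homogeneous equation, and
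\[
f_T(0)=f_T'(0)=f_T(T)=0,\qquad f_T'(T)=-1,\qquad
\omega^2\int_0^Tf_T=\frac{S(T)-R(T)}{S(T)+R(T)} .
\]
Hence $\phi^{v,w}(t)=\phi^{0,0}(t)+vf_T(T-t)+wf_T(t)$. Integration by parts gives
\[
{\cal I}(\phi^{v,w})-{\cal I}(\phi^{0,0})
=\omega^2F(v+w)\int_0^Tf_T-vwf_T''(0)-\tfrac12(v^2+w^2)f_T''(T),
\]
and therefore
\begin{equation}\label{bratio}
b_T(v,w)=b_T(v,0)\exp\bigl(-\lambda_T(v)w+\tfrac12f_T''(T)w^2\bigr).
\end{equation}

We next collect some bounds. We write $\Pb_v$ for $\Pb_{(0,v)}$ and $\|\cdot\|$ for the supremum norm. Constants may depend on $M$ and, locally uniformly, on $\sigma,\omega,F$.

\begin{lem}\label{bounds}
Fix $M\ge1$, and let $\zeta$ be the first time at which $|V|=M+1$. For $0<t,v,w\le M$,
\begin{align}
\Pb_v(\tau>t\wedge\zeta)&\le Cv^{1/2}t^{-1/4},\label{b1}\\
\sup_zq_t(z,(0,-w))&\le Cw^{1/2}t^{-9/4},\label{b2}\\
\K_t^{v,w}\bigl[1+\|x'\|^2\bigr]&\le C\sqrt{vw}\;t^{-5/2},\label{b3}\\
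\K_t^{0;v,w}\bigl[e^{\|x'\|^2/4M}\bigr]&\le C\,k_t^0(v,w).\label{b4}
\end{align}
\end{lem}

\pf By \eqref{k0}, for all $s,u>0$ we have $k^0_s(v,u)\le c_0\sqrt{vu}\,s^{-5/2}e^{-u^2/s}$. Integration gives $\Pb^0_v(\tau>t)\le Cv^{1/2}t^{-1/4}$ and $\Pb^0_v(|V_\tau|\ge1)\le Cv^{1/2}$.

Given $\zeta<\tau$, there is a fixed positive probability that $|V|\ge1$ throughout $[\zeta,\zeta+1]$. In that event $\tau>1$ or $|V_\tau|\ge1$. Thus $\Pb^0_v(\zeta<\tau)\le Cv^{1/2}$, and \eqref{b1} holds for integrated Brownian motion. The density \eqref{girsanov} is bounded at time $t\wedge\zeta$, so \eqref{b1} also holds for the oscillator, with either sign of $\sigma$.

Let $\hat q$ be the kernel with $-\sigma$ in place of $\sigma$. Time reversal in \eqref{girsanov} gives $q_t(z,z')=e^{2\sigma t}\hat q_t(\bar z',\bar z)$. As $p_{t/2}\le Ct^{-2}$, the bound \eqref{b1} for $-\sigma$ yields
\[
q_t(z,(0,-w))\le Ct^{-2}\int q_{t/2}(z',(0,-w))\,dz'\le Cw^{1/2}t^{-9/4}.
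\]
The same argument applies to $q^0$.

Let $V^*$ be the maximum of $|V|$ on $[0,t/2]$. The strong Markov property at $\zeta$ and \eqref{b1} give
\begin{align*}
\E_v[1+V^{*2};\tau>t/2]&\le Cv^{1/2}t^{-1/4},\\
\E^0_v[e^{V^{*2}/4t};\tau>t/2]&\le Cv^{1/2}t^{-1/4}e^{C/t}.
\end{align*}
Multiplying by \eqref{b2} controls the velocity on the first half of a positive bridge, and time reversal controls the second half. This proves \eqref{b3}. Since $k^0_t(v,w)\ge c_0\sqrt{vw}\,t^{-5/2}e^{-8M^2/t}$, it also shows that $e^{\|x'\|^2/4t}$ has mean at most $Ce^{C/t}$ under $\K^0_t/k^0_t$. Jensen's inequality for the power $t/M$ now gives \eqref{b4}. \qed

The next lemma says that no term of order $v$ or $v^{3/2}$ follows the leading term $v^{1/2}$. Equation \eqref{volterra} will come from this gap.

\begin{lem}\label{gap}
For bounded Borel $\varphi$ and $t>0$ there is a number $\nu_t(\varphi)$, with $|\nu_t(\varphi)|\le C\|\varphi\|t^{-1/4}$, such that for all $v>0$
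\[
\bigl|Q^0_t\varphi(0,v)-\sqrt v\,\nu_t(\varphi)\bigr|\le C\|\varphi\|\,(v/\sqrt t\,)^{7/4}.
\]
\end{lem}

\pf By scaling we may take $t=1$ and $\|\varphi\|\le1$. It suffices to treat $v\le1$ with a bounded $\nu_1(\varphi)$, since the case $v>1$ is then trivial. Put $H(s,u)=\E^0_{(0,u)}\varphi(Z_{1-s})$ for $s<1$, and $H=0$ for $s\ge1$. The strong Markov property gives
\[
Q^0_1\varphi(0,v)=H(0,v)-\E^0_vH(\tau,V_\tau).
\]
The function $H$ is bounded, and its derivatives up to order two are bounded for $s\le\frac12$, $|u|\le1$. Thus
\[
H(s,u)=H_0+H_1u{\bf 1}_{|u|\le1}+H_2(s,u),
\]
where $H_0,H_1$ are bounded constants and $|H_2|\le C\min(1,s+u^2)$.

The term $H_0$ cancels, and $H_2(0,v)=O(v^2)$. By Theorem \ref{mck}, the coefficient of $H_1$ is
\[
v+\frac{3\sqrt v}{2\pi}\int_0^1\frac{u^{5/2}\,du}{u^3+v^3}=\frac3\pi\sqrt v+O(v^{7/2}),
\]
because $\int_0^\infty u^{-1/2}(1+u^3)^{-1}du=2\pi/3$.

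It remains to expand $\E^0_vH_2(\tau,V_\tau)=\iint H_2(s,-u)\,u\,k^0_s(v,u)\,ds\,du$. Since $\int_0^1(2-6r^2)\,dr=0$, formula \eqref{k0} gives
\[
\bigl|k^0_s(v,u)-c_0\sqrt{vu}\,s^{-5/2}e^{-2u^2/s}\bigr|
\le C\sqrt{vu}\,s^{-5/2}e^{-u^2/2s}\min(1,v^2/s).
\]
The main term contributes $\sqrt v$ times an integral that is independent of $v$ and bounded by $C\int_0^\infty\min(s^{-1/4},s^{-5/4})\,ds$. The error contributes at most $C\sqrt v\int_0^\infty s^{-1/4}\min(1,v^2/s)\,ds=O(v^2)$. \qed

\begin{pro}\label{corner}
The function $\kappa_t(v,w)=k_t(v,w)/(c_0\sqrt{vw})$ extends to a positive continuous function of $t>0$ and $v,w\ge0$. Put $n_v(t)=\kappa_t(v,0)$. Then
\begin{itemize}
\item[{\rm(1)}] $\kappa_t(v,w)=n_v(t)+O(w^{5/4})$, locally uniformly in $t>0$ and $v,w\ge0$;
\item[{\rm(2)}] $n_v(t)=t^{-5/2}e^{-2v^2/t}(1+O(t))$ as $t\to0$, uniformly for bounded $v\ge0$, and $n_0(t)=t^{-5/2}(1-F^2t/2+O(t^2))$;
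\item[{\rm(3)}] each $n_v$ is locally Lipschitz on $(0,\infty)$.
\end{itemize}
\end{pro}

\pf Put $\chi(z)=\exp(-\sigma v^2-yv-y^2/\sigma)$, which has Gaussian decay. The time derivative of $y^2$ is $2\omega^2yv$. So \eqref{girsanov} can be written as $\chi(Z_t)\chi(Z_0)^{-1}\exp(-\int_0^tU_1)$ with a quadratic polynomial $U_1$. The identity
\[
e^{-\int_0^tU_1}=1-\int_0^tU_1(Z_s)\,e^{-\int_s^tU_1}\,ds
\]
and the Markov property give
\[
\chi\,Q_t\varphi=Q^0_t(\chi\varphi)-\int_0^tQ^0_s\bigl(U_1\chi\,Q_{t-s}\varphi\bigr)\,ds.
\]
Here $U_1\chi$ is bounded, and $s^{-7/8}$ is integrable at $0$. By Lemma \ref{gap}, the quantity $e^{-\sigma v^2-Fv}Q_t\varphi(0,v)$ is therefore a constant times $\sqrt v$, plus $O(\|\varphi\|v^{7/4})$.

Apply this at time $t/2$ to $\varphi=q_{t/2}(\cdot,(0,-w))$, whose norm is $O(\sqrt w)$ by \eqref{b2}. We find that $\kappa_t(v,w)$ has a limit as $v\to0$, with error $O(v^{5/4})$ uniformly for bounded $w$ and locally uniformly in $t$. By symmetry the same holds with $v$ and $w$ exchanged. This gives the continuous extension and (1).

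The ratio $k_t/k^0_t$ is the mean of $\exp(-\int_0^tU)$ under $\K^0_t/k^0_t$, and $|\int_0^tU|\le Ct(1+\|x'\|^2)$. By \eqref{b4} and Jensen's inequality, the ratio is bounded below for $t,v,w\le M$, so $\kappa>0$. By \eqref{b4} again, the ratio is $1+O(t)$ as $t\to0$. If $v,w\le\sqrt t\le1$, rescaling \eqref{b4} from time $1$ shows that $e^{\|x'\|^2/4t}$ has bounded mean. Moreover
\[
\Bigl|\int_0^tU-\frac{F^2t}{2}\Bigr|\le Ct^2\Bigl(1+\frac{\|x'\|^2}{t}\Bigr).
\]
In this range the ratio is thus $1-F^2t/2+O(t^2)$. Together with \eqref{k0}, this proves (2).

For $c$ near $1$, let $U_c(x,v)=c\,U(c^{3/2}x,c^{1/2}v)$. This is the function $U$ for the parameters $(c\sigma,c\omega,\sqrt cF)$. Brownian scaling gives
\[
n_v(ct;U)=c^{-5/2}\,n_{v/\sqrt c}(t;U_c).
\]
By \eqref{b3} we have $|\partial_ck_t(v,w;U_c)|\le C\sqrt{vw}$. Hence $n_v(t;U_c)$ is Lipschitz in $c$, uniformly for bounded $v$. This proves (3) for $v=0$.

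For $v>0$, note that $k_t/b_t$ is the measure, under a fixed Gaussian law, of a convex set translated by $-\phi^{v,w}$. It is therefore log-concave in $v$ \cite{Borell}. Letting $w\to0$, we see that $\sqrt v\,n_v(t;U_c)/b_t(v,0;U_c)$ is log-concave in $v>0$. It is also locally bounded above and below, uniformly in $c$. Hence it is locally Lipschitz in $v$, uniformly in $c$, and (3) follows. \qed

We now introduce the marks. Fix $T,v,w>0$ and write the oscillator bridge as $x=\phi^{v,w}+\xi$. The law of $\xi$ does not depend on $v,w$, and its Cameron--Martin space is the Sobolev space $H^2_0(0,T)$. Let $e(t)$ be the positive multiple of $t^2(T-t)^2$ whose Cameron--Martin norm is $1$.

\begin{defi}
A marked bridge is a nonnegative bridge with exactly one zero in $(0,T)$, called its mark. The push of a bridge $x$ is
\[
\rho(x)=\max_{0<t<T}\Bigl(-\frac{x(t)}{e(t)}\Bigr).
\]
\end{defi}

The maximum exists because $-x/e\to-\infty$ at both ends. A continuous Gaussian process whose increments all have positive variance has almost surely at most one maximizer \cite[Lemma 2.6]{KP}. Thus $x_*=x+\rho(x)e$ is almost surely a marked bridge, and $x$ is recovered from the pair $(\rho(x),x_*)$. The bridge $x$ is positive exactly when $\rho(x)<0$.

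\begin{thm}\label{marking}
There is a constant $C_*$, independent of $T,v,w>0$, such that
\begin{equation}\label{ward}
\frac{\partial}{\partial w}\,\frac{k_T(v,w)}{b_T(v,w)}
=\frac{C_*\sqrt{vw}}{b_T(v,w)}\int_0^Tf_T(t)\,n_v(t)\,n_w(T-t)\,dt .
\end{equation}
\end{thm}

\pf {\bf The push.} Write $\xi=Ge+\xi^\perp$, where $G$ is a standard normal variable independent of $\xi^\perp$, and let $\gamma$ be the density of $G$. Put $\rho_0=\rho(\phi^{v,w}+\xi^\perp)$, so that $\rho(x)=\rho_0-G$. The marked bridge $x_*$ and its mark $m$ depend only on $\xi^\perp$, and
\[
\frac{k_T(v,w)}{b_T(v,w)}=\E\int_{\rho_0}^\infty\gamma(u)\,du .
\]
As a function of $w$, the variable $\rho_0$ is a maximum of affine functions. So it is convex, and its derivative is $-f_T(m)/e(m)$ whenever the maximizer is unique.

We claim that $\rho_0$ is integrable for every $w>0$. We have $|\xi^\perp(t)|\le K\min(t,T-t)^{4/3}$, where $K$ has all moments by Fernique's theorem. Near $t=0$, the function $-\phi^{v,w}-\xi^\perp$ is at most $-vt/2+Kt^{4/3}$, which is negative for $t<(v/2K)^3$. The other end is similar. Hence $|\rho_0|\le C(1+K^3)$, as claimed.

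By convexity, the difference quotients of $\rho_0$ have an integrable bound. We may therefore differentiate under the expectation and obtain
\begin{equation}\label{mu}
\frac{\partial}{\partial w}\,\frac{k_T}{b_T}=\int_{(0,T)}f_T\,d\mu,
\qquad\mu(I)=\E\Bigl[\frac{\gamma(\rho_0)}{e(m)};\,m\in I\Bigr].
\end{equation}

{\bf The cut.} To identify $\mu$, take $I=[\alpha,\beta]\subset(0,T)$ with $\Pb(m\in\{\alpha,\beta\})=0$. Let $\varepsilon>0$ and $0<\eta<T-\beta$. Let ${\cal E}_{\varepsilon,\eta}$ be the event that $\min x>-\varepsilon$, that $x$ has zeros in $(0,T)$, and that the first and last of them, $t_1$ and $t_2$, satisfy
\[
t_1\in I,\qquad t_2-t_1\le\eta,\qquad|x'(t_1)|\le\eta,\qquad|x'(t_2)|\le\eta .
\]
We compute its probability in two ways.

First fix $\xi^\perp$ and write $x=x_*-he$ with $h=\rho_0-G$. Then $x$ has interior zeros exactly when $h\ge0$. In that case $-\min x\ge he(m)$, and $-\min x\sim he(m)$ as $h\downarrow0$. In the same limit all interior zeros tend to $m$, and the slopes there tend to $x_*'(m)=0$. Hence, almost surely,
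\[
\varepsilon^{-1}\Pb({\cal E}_{\varepsilon,\eta}\mid\xi^\perp)\to
{\bf 1}_{m\in I}\,\gamma(\rho_0)/e(m)\qquad(\varepsilon\to0).
\]
On ${\cal E}_{\varepsilon,\eta}$ we have $m\in[\alpha,\beta+\eta]$, and so $0\le h\le C\varepsilon$. The convergence is therefore bounded, and
\begin{equation}\label{first}
\lim_{\varepsilon\to0}\varepsilon^{-1}\Pb({\cal E}_{\varepsilon,\eta})=\mu(I)
\qquad\text{for every }\eta .
\end{equation}

Next cut $x$ at $t_1$ and $t_2$, which are almost surely distinct. The Kac--Rice formula with $d=2$ and the Markov property show that $b_T(v,w)\Pb({\cal E}_{\varepsilon,\eta})$ equals
\[
\int_I\int_{[0,\eta]^3}k_t(v,u_1)\;u_1u_2\,\Theta_\varepsilon(s,u_1,u_2)\;
k_{T-t-s}(u_2,w)\,ds\,du_1\,du_2\,dt,
\]
where $\Theta_\varepsilon(s,u_1,u_2)=\B_s^{-u_1,-u_2}(\min x>-\varepsilon)$. Put
\[
C_{\varepsilon,\eta}=\frac{c_0^2}{\varepsilon}\int_{[0,\eta]^3}(u_1u_2)^{3/2}\,
\Theta_\varepsilon(s,u_1,u_2)\,ds\,du_1\,du_2 .
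\]
Since $\kappa$ is continuous and positive,
\[
\varepsilon^{-1}b_T(v,w)\Pb({\cal E}_{\varepsilon,\eta})
=(1+o(1))\,C_{\varepsilon,\eta}\sqrt{vw}\int_In_v(t)\,n_w(T-t)\,dt,
\]
where $o(1)$ tends to $0$ with $\eta$, uniformly in $\varepsilon$.

Comparison with \eqref{first} shows that $C_*=\lim_{\eta\to0}\limsup_{\varepsilon\to0}C_{\varepsilon,\eta}$ exists and is finite. Its definition does not involve $T$, $v$, $w$ or $I$. We conclude that
\[
b_T(v,w)\,\mu(dt)=C_*\sqrt{vw}\;n_v(t)\,n_w(T-t)\,dt,
\]
and \eqref{ward} follows from \eqref{mu}. \qed

We shall find that $C_*=6/\pi^2$. As an illustration, consider the limiting case of integrated Brownian motion, where $f_T(t)=t^2(T-t)/T^2$ and $n_v(t)=t^{-5/2}e^{-2v^2/t}$. The integral in \eqref{ward} equals $\sqrt{\pi/2}\,w^{-1}T^{-5/2}e^{-2(v+w)^2/T}$. The right side of \eqref{ward} is then
\[
\sqrt{\frac{6v}{\pi wT}}\,e^{-6vw/T}=\frac{\partial}{\partial w}\,{\rm erf}\sqrt{\frac{6vw}{T}},
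\]
in agreement with Theorem \ref{mck}.

\section{Wang and Uhlenbeck's problem on passage times}

In this section we derive \eqref{volterra} by letting $w\to0$ in Theorem \ref{marking}, and we show that this equation determines the functions $n_v$.

\begin{thm}\label{existence}
We have $C_*=6/\pi^2$, and the functions $n_v$ of Proposition {\rm\ref{corner}} satisfy \eqref{volterra}, \eqref{initial} and \eqref{formula}.
\end{thm}

\pf The conditions \eqref{initial} are contained in Proposition \ref{corner}(2). Fix $T$ and put
\[
I_v(r)=\int_0^Tf_T(t)\,n_v(t)\,n_r(T-t)\,dt .
\]
We have $|f_T(t)|\le Ct^2(T-t)$. So Proposition \ref{corner} gives $|I_v(r)|\le C/r$, uniformly for bounded $v\ge0$ and bounded $r>0$. Since $k_T(v,w)\to0$ as $w\to0$, integration of \eqref{ward} yields
\begin{equation}\label{integrated}
\frac{c_0\sqrt w\,\kappa_T(v,w)}{b_T(v,w)}=C_*\int_0^w\frac{\sqrt r\,I_v(r)}{b_T(v,r)}\,dr
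\end{equation}
for $v>0$. By dominated convergence this also holds for $v=0$.

Now fix $v\ge0$, and let $J$ denote the left side of \eqref{volterra}. By parts (2) and (3) of Proposition \ref{corner}, the difference
\[
f_T(t)\,n_v(t)\,n_r(T-t)-n_v(T)(T-t)^{-3/2}e^{-2r^2/(T-t)}
\]
is $O(t^{-1/2}+(T-t)^{-1/2})$, uniformly in $r\le1$. It converges pointwise as $r\to0$. Also
\[
\int_0^Tt^{-3/2}e^{-2r^2/t}\,dt=\frac{c_1}{r}-\frac{2}{\sqrt T}+o(1),\qquad c_1=\sqrt{\pi/2}.
\]
Therefore $I_v(r)=c_1n_v(T)/r+J+o(1)$.

Multiply \eqref{integrated} by $b_T(v,0)$, and write $n=n_v(T)$ and $\lambda=\lambda_T(v)$. By Proposition \ref{corner}(1) and \eqref{bratio}, we obtain
\[
c_0n\,(w^{1/2}+\lambda w^{3/2})
=C_*\Bigl(2c_1n\,w^{1/2}+\frac23(c_1\lambda n+J)\,w^{3/2}\Bigr)+o(w^{3/2}).
\]
As $n>0$, the coefficients of $w^{1/2}$ give $C_*=c_0/(2c_1)=6/\pi^2$. The coefficients of $w^{3/2}$ then give $J=2c_1\lambda n$, which is \eqref{volterra}. Finally, \eqref{formula} follows from \eqref{integrated} and \eqref{Dk}. \qed

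Let $*$ denote convolution on $[0,\infty)$, so that $j*j=1$. We shall twice use the following form of Gronwall's lemma: if $y$ is bounded and $|y|\le K*|y|$ on $[0,T]$ with $K\ge0$ integrable, then $y=0$. To see this, multiply by $e^{-ct}$ with $\int_0^T e^{-ct}K<1$ and take suprema.

\begin{lem}\label{pair}
Let $n_0$ be any locally Lipschitz solution of \eqref{volterra} and \eqref{initial} with $v=0$. Then
\begin{equation}\label{AB}
\begin{aligned}
A(t)&=j(t)+\frac{F}{\sqrt2}-\frac1{2\sqrt\pi}\int_0^t\bigl(R(u)n_0(u)-u^{-3/2}\bigr)\,du,\\
B(t)&=j(t)-\frac{F}{\sqrt2}-\frac1{2\sqrt\pi}\int_0^t\bigl(S(u)n_0(u)-u^{-3/2}\bigr)\,du
\end{aligned}
\end{equation}
satisfy \eqref{sonine}. No other pair in the class described in Theorem {\rm\ref{exponent}} does so.
\end{lem}

\pf For $t>0$ we have $A'=-Rn_0/(2\sqrt\pi)$ and $B'=-Sn_0/(2\sqrt\pi)$, so $SA'=RB'$. From \eqref{f},
\[
f_T(t)+f_T(T-t)=\frac{S(t)R(T-t)+R(t)S(T-t)}{S(T)+R(T)} .
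\]
Symmetrizing \eqref{volterra} under $t\mapsto T-t$ therefore gives
\begin{equation}\label{quadratic}
\fp\int_0^T(Rn_0)(t)\,(Sn_0)(T-t)\,dt=\sqrt{2\pi}\,F\,\bigl(S(T)-R(T)\bigr)\,n_0(T).
\end{equation}

Extend $A$ and $B$ by zero to $t<0$, and let $\Delta$ be the unit mass at $0$. As distributions,
\[
A'=\frac{F}{\sqrt2}\,\Delta-\frac{\fp\,(Rn_0)}{2\sqrt\pi},\qquad
B'=-\frac{F}{\sqrt2}\,\Delta-\frac{\fp\,(Sn_0)}{2\sqrt\pi}.
\]
On $T>0$, the convolution of the two finite parts is the left side of \eqref{quadratic}, because the singularity of each factor meets a Lipschitz part of the other. Thus \eqref{quadratic} says that $(A*B)''=0$ on $(0,\infty)$.

By \eqref{initial}, $A+B-2j=F^2\sqrt{t/\pi}+o(\sqrt t)$. Hence, as $T\to0$,
\begin{align*}
A*B&=1+j*(A+B-2j)+(A-j)*(B-j)\\
&=1+\tfrac12F^2T-\tfrac12F^2T+o(T).
\end{align*}
Since $A*B$ is affine, it equals $1$.

Now let $(A_1,B_1)$ and $(A_2,B_2)$ be two solutions, and put $\alpha=A_1-A_2$ and $\beta=B_1-B_2$. Both functions are absolutely continuous and vanish at $0$. With the smooth function $g=R/S$ we have
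\[
\alpha=g\beta-1*(g'\beta),\qquad B_1*\alpha+A_2*\beta=0 .
\]
The functions $j*B_1$ and $j*A_2$ equal $1$ at $0$ and have locally integrable derivatives $K_1$ and $K_2$. Convolving the second identity with $j$ and differentiating, we get
\[
(1+g)\beta=1*(g'\beta)-K_1*\alpha-K_2*\beta .
\]
As $1+g>0$ on $[0,\infty)$, on every bounded interval $|\beta|\le K*|\beta|$ for some integrable $K$. So $\beta=0$ and $\alpha=0$. \qed

\noindent{\it Proof of Theorem {\rm\ref{main}}.} By Theorem \ref{existence}, only uniqueness remains. For $v=0$ it follows from Lemma \ref{pair}, since $n_0=-2\sqrt\pi\,B'/S$.

Let $v>0$, let $\tilde n$ be a second solution, and put $h=\tilde n/n_v$. Then $h$ is continuous on $[0,\infty)$ with $h(0)=1$. Subtracting $h(T)$ times the equation for $n_v$ from the equation for $\tilde n$ gives an ordinary integral,
\begin{equation}\label{maxp}
\int_0^Tf_T(t)\,n_v(t)\,n_0(T-t)\,\bigl(h(t)-h(T)\bigr)\,dt=0 .
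\end{equation}
As $T\to0$, the function $u\mapsto f_T(Tu)/T$ tends to $u^2(1-u)$ in $C^2[0,1]$, and it has the same values and first derivatives at both ends. So there is $T_1>0$ such that $f_T>0$ on $(0,T)$ whenever $T\le T_1$. If $h$ were not constant on $[0,T_1]$, it would attain a maximum greater than $1$ or a minimum less than $1$ at some $T\in(0,T_1]$. This contradicts \eqref{maxp}. Hence $y=\tilde n-n_v$ vanishes on $(0,T_1]$.

Fix $T_2>T_1$. For $T_1\le t<T\le T_2$ we have
\[
f_T(t)\,n_0(T-t)=(T-t)^{-3/2}+O\bigl((T-t)^{-1/2}\bigr).
\]
Moreover $\fp\int_0^Ty(t)(T-t)^{-3/2}dt=-2\sqrt\pi\,(j*y')(T)$. Thus \eqref{volterra} gives $|j*y'|\le C(|y|+j*|y|)$ on $[0,T_2]$. Since $y=j*j*y'$, we get $|y|\le C(j+1)*|y|$, and so $y=0$. \qed

The remaining laws follow by quadrature. For integrated Brownian motion, a reduction of this kind to McKean's law was made by Lachal \cite{Lachal}.

\begin{core}
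If $Z_0=z=(x,v)$ with $x>0$, then $(\tau,-V_\tau)$ has density
\[
w\,p_T(z,(0,-w))-\int_0^T\!\!\int_0^\infty u\,p_t(z,(0,u))\,D_{T-t}(u,w)\,du\,dt .
\]
For the stationary oscillator, the interval from an upcrossing of $0$ to the next zero has density
\[
4\sigma\int_0^\infty\!\!\int_0^\infty v\,e^{-2\sigma v^2}D_T(v,w)\,dv\,dw .
\]
\end{core}

\pf A bridge from $z$ to $(0,-w)$ is either positive or has a last zero in $(0,T)$, which is an upcrossing. The Kac--Rice formula applied to that zero gives the first statement. In the stationary state, $V_t$ is independent of $X_t$ and has variance $1/(4\sigma)$. So the velocity at an upcrossing has density $4\sigma ve^{-2\sigma v^2}$, which gives the second statement. \qed

\section{The persistence exponent}

In this section we read off $\theta$ from the function $n_0$. Let $\varpi$ be the stationary density of $Z$. Inner products and the norm $\|\cdot\|_2$ refer to $L^2(\{x>0\},\varpi)$.

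\begin{pro}\label{decay}
As $t\to\infty$, both $e^{\theta t}\Pi(t)$ and $e^{(\theta+\sigma)t}n_0(t)$ converge to positive finite limits.
\end{pro}

\pf In the stationary state, $(Z_0,Z_1)$ is a nondegenerate Gaussian vector. So the transition operator at time $1$ is Hilbert--Schmidt, and so is $Q_1$. The kernel of $Q_1$ is strictly positive, because the support of a bridge contains every smooth path with the right boundary data.

Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer} states that the spectral radius of such an operator is a positive simple eigenvalue with a positive eigenfunction $h$, and that all other eigenvalues have smaller modulus. Write this eigenvalue as $e^{-\theta}$. The contractions $Q_t$ commute with $Q_1$, so $Q_th=e^{-\theta t}h$.

The stationary Gaussian process $X$ is reversible, whence $\varpi(z)q_t(z,z')=\varpi(z')q_t(\bar z',\bar z)$. The eigenfunction of the adjoint is therefore $\bar h(z)=h(\bar z)$. After normalizing $h$, we have
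\[
e^{\theta t}Q_t\to\langle\bar h,\cdot\rangle\,h
\]
in operator norm. Thus $e^{\theta t}\Pi(t)\to\langle h,1\rangle^2$, and $\theta$ is indeed the persistence exponent.

For $0<v\le1$ put $a_v=q_1((0,v),\cdot)/\varpi$. By reversibility,
\begin{equation}\label{sandwich}
e^{\sigma(t+2)+2Fv}\,k_{t+2}(v,v)=\varpi(0,v)\,\langle a_v,Q_t\bar a_v\rangle .
\end{equation}
The norms $\|p_u(z,\cdot)/\varpi\|_2$ are bounded for $\frac12\le u\le1$ and bounded $z$. The strong Markov property at $\frac12\wedge\zeta$ and \eqref{b1} therefore give $\|a_v\|_2\le C\sqrt v$. On the other hand, $\langle a_v,1\rangle=\Pb_v(\tau>1)\ge c\sqrt v$, by \eqref{Dk} and the positivity of $\kappa$.

It follows that, along some sequence $v\to0$, the functions $a_v/\sqrt v$ converge weakly to a nonzero function $a\ge0$. Divide \eqref{sandwich} by $v$ and pass to the limit along this sequence. We obtain
\[
c_0e^{\sigma(t+2)}n_0(t+2)=\varpi(0,0)\,e^{-\theta t}\bigl(\langle a,h\rangle^2+o(1)\bigr)
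\qquad(t\to\infty),
\]
and $\langle a,h\rangle>0$. \qed

\noindent{\it Proof of Theorem {\rm\ref{exponent}}.} Existence and uniqueness of $(A,B)$ follow from Theorem \ref{existence} and Lemma \ref{pair}. Put ${\sf b}(s)=s\int_0^\infty e^{-st}B(t)\,dt$. For large $s$, formula \eqref{AB} gives
\begin{equation}\label{laplace}
\begin{aligned}
{\sf a}(s)&=\frac F{\sqrt2}-\frac1{2\sqrt\pi}\,\fp\int_0^\infty e^{-st}R(t)n_0(t)\,dt,\\
{\sf b}(s)&=-\frac F{\sqrt2}-\frac1{2\sqrt\pi}\,\fp\int_0^\infty e^{-st}S(t)n_0(t)\,dt .
\end{aligned}
\end{equation}
By Proposition \ref{decay}, the second expression is analytic for ${\rm Re}\,s>-\theta$. The first is analytic in the strictly larger half-plane ${\rm Re}\,s>-\theta-\sigma+{\rm Re}\,\delta$. From $A*B=1$ and analytic continuation,
\begin{equation}\label{product}
{\sf a}(s)\,{\sf b}(s)=s\qquad(s>-\theta).
\end{equation}

On $(-\theta,\infty)$ we have ${\sf b}'>0$. Moreover ${\sf b}(s)\sim\sqrt s$ as $s\to\infty$, and ${\sf b}(s)\to-\infty$ as $s\downarrow-\theta$ by Proposition \ref{decay}. So ${\sf b}$ has exactly one zero there. It is simple, and by \eqref{product} it lies at $s=0$. In particular $\theta>0$. It follows that ${\sf a}(s)=s/{\sf b}(s)$ is positive on $(-\theta,\infty)$ and vanishes at $-\theta$.

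Finally, \eqref{AB} gives $B(\infty)={\sf b}(0)=0$. Hence
\[
B(t)=\frac1{2\sqrt\pi}\int_t^\infty S(u)n_0(u)\,du .
\]
This function is positive and decreasing, and by Proposition \ref{decay} it is asymptotic to a positive multiple of $e^{-\theta t}$. \qed

For some damping ratios, \eqref{product} becomes an equation for ${\sf a}$ alone.

\begin{core}
Let $s>-\theta$. If $\sigma=N\delta$ with an integer $N\ge2$, then
\begin{equation}\label{difference}
{\sf a}(s)\Bigl(\frac1N\sum_{i=0}^{N-1}{\sf a}\bigl(s+(N-1-2i)\delta\bigr)-\sqrt2\,F\Bigr)=s .
\end{equation}
At critical damping, $\delta=0$, we have
\[
{\sf a}(s)\Bigl(\frac1{2\sigma}\int_{s-\sigma}^{s+\sigma}{\sf a}(u)\,du-\sqrt2\,F\Bigr)=s .
\]
\end{core}

\pf In the first case $S(t)=\frac1NR(t)\sum_{i=0}^{N-1}e^{-(N-1-2i)\delta t}$. In the second, $S(t)=\frac1{2\sigma}R(t)\int_{-\sigma}^\sigma e^{-ut}du$. Substitute these into \eqref{laplace} and use \eqref{product}. \qed

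For $N=3$, equation \eqref{difference} reads
\[
{\sf a}(s-2\delta)+{\sf a}(s)+{\sf a}(s+2\delta)=\frac{3s}{{\sf a}(s)}+3\sqrt2\,F .
\]
This is the first discrete Painlev\'e equation, and the position of the barrier plays the role of its free parameter.

For $N=2$ and $F=0$ we are in Wong's case. Take $\delta=1$ and insert $(\sinh t)^{-5/2}$ for $n_0$ in \eqref{AB}. Euler's beta integral gives
\[
B(t)=\frac1{\sqrt{\pi\sinh t}},\qquad
{\sf a}(s)=\sqrt2\,\frac{\Gamma(\frac s2+\frac34)}{\Gamma(\frac s2+\frac14)},\qquad
{\sf b}(s)=\frac{s}{{\sf a}(s)} .
\]
So this pair solves \eqref{sonine}, and Theorem \ref{exponent} gives $\theta=\frac12$. After the time change $t\mapsto e^{2t}$, this is the known exponent $\frac14$ of integrated Brownian motion \cite{McKean,Sinai}.

\begin{thebibliography}{99}
\small

\bibitem{Andrews} G. E. Andrews, Partitions, Durfee symbols, and the Atkin--Garvan moments of ranks, Invent. Math. 169 (2007), 37--73.

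\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, Level Sets and Extrema of Random Processes and Fields, Wiley, 2009.

\bibitem{Borell} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974), 239--252.

\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr, Persistence and first-passage properties in nonequilibrium systems, Adv. Phys. 62 (2013), 225--361.

\bibitem{Crandall} S. H. Crandall, First-crossing probabilities of the linear oscillator, J. Sound Vib. 12 (1970), 285--299.

\bibitem{Durbin} J. Durbin, The first-passage density of a continuous Gaussian process to a general boundary, J. Appl. Probab. 22 (1985), 99--122.

\bibitem{FFM} N. Feldheim, O. Feldheim and S. Mukherjee, Persistence and ball exponents for Gaussian stationary processes, arXiv:2112.04820.

\bibitem{HDL} P. S. Hagan, C. R. Doering and C. D. Levermore, Mean exit times for particles driven by weakly colored noise, SIAM J. Appl. Math. 49 (1989), 1480--1513.

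\bibitem{Ji} K. Q. Ji, The combinatorics of $k$-marked Durfee symbols, Trans. Amer. Math. Soc. 363 (2011), 987--1005.

\bibitem{KP} J. Kim and D. Pollard, Cube root asymptotics, Ann. Statist. 18 (1990), 191--219.

\bibitem{Lachal} A. Lachal, Sur le premier instant de passage de l'int\'egrale du mouvement brownien, Ann. Inst. H. Poincar\'e Probab. Statist. 27 (1991), 385--405.

\bibitem{LPR} G. Lindgren, K. Podg\'orski and I. Rychlik, Effective computations of joint excursion times for stationary Gaussian processes, arXiv:2007.14220.

\bibitem{MW} T. W. Marshall and E. J. Watson, A drop of ink falls from my pen\dots\ It comes to earth, I know not when, J. Phys. A 18 (1985), 3531--3559.

\bibitem{McKean} H. P. McKean, A winding problem for a resonator driven by a white noise, J. Math. Kyoto Univ. 2 (1963), 227--235.

\bibitem{Rice} S. O. Rice, Mathematical analysis of random noise, Bell System Tech. J. 24 (1945), 46--156.

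\bibitem{Schaefer} H. H. Schaefer, Banach Lattices and Positive Operators, Springer, 1974.

\bibitem{Sinai} Ya. G. Sinai, Distribution of some functionals of the integral of a random walk, Theoret. Math. Phys. 90 (1992), 219--241.

\bibitem{SA} E. Sparre Andersen, On the fluctuations of sums of random variables, Math. Scand. 1 (1953), 263--285.

\bibitem{WU} M. C. Wang and G. E. Uhlenbeck, On the theory of the Brownian motion II, Rev. Mod. Phys. 17 (1945), 323--342.

\bibitem{Wong} E. Wong, Some results concerning the zero-crossings of Gaussian noise, SIAM J. Appl. Math. 14 (1966), 1246--1254.

\bibitem{Zambotti} L. Zambotti, Integration by parts formulae on convex sets of paths and applications to SPDEs with reflection, Probab. Theory Related Fields 123 (2002), 579--600.

\end{thebibliography}
\end{document}
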